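# A cheap gradient principle for probabilistic programs with arbitrary branching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Automatic differentiation of a probabilistic program gives a biased estimate of the gradient of its expectation, because it ignores the motion of the branch boundaries. We give one program transformation that removes this bias for arbitrary analytic branch conditions. It uses a single run, finds no roots, and returns all partial derivatives for a constant multiple of the cost of that run. For programs with bounded running time, it is integrable and unbiased at almost every parameter, with no non-degeneracy assumption. For recursive programs we prove unbiasedness under an integrability hypothesis, and show that almost sure termination is not enough. We also prove an explicit moment bound. It gives finite variance for generic recursion-free programs and for the pedestrian model of Mak, Ong, Paquet and Wagner.

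## 1. Introduction

Mak, Ong, Paquet and Wagner [1] proved that almost surely terminating programs have densities that are differentiable almost everywhere. Automatic differentiation (AD) computes these derivatives correctly almost everywhere [2, 3]. The motivation was gradient-based inference. However, variational inference and parameter learning need the gradient of an *expectation*
$$F(\theta)=\mathbb E f(\theta,z),$$
and differentiability of $f$ almost everywhere does not provide it. If $z$ is Gaussian and $f=\mathbf 1[z\le\theta]$, then AD returns $0$, whereas $F'>0$.

The conclusion of [1] notes that algorithms such as the reparameterisation gradient for non-differentiable models "have not yet been developed in full generality". This paper develops that gradient for the language of [1].

### Previous results

- **Restricting the discontinuities.** The score-function estimator requires that branch conditions depend on the parameters only through smooth sampling densities. ADEV [4] gives unbiased derivatives for higher-order programs without general recursion. Its type system excludes branching on reals that vary smoothly with the parameters.
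- **Boundary integrals.** Lee, Yu and Yang [5] express the bias as a surface integral and estimate it for affine conditions. Teg [6] and Potto [7] treat conditions that are affine or are components of diffeomorphisms with known inverses. See [8] for a recent correction for financial payoffs.
- **Integration by parts.** Malliavin weights [9] and generalised likelihood ratios [10] need an invertible covariance or Jacobian matrix. The Leibniz divergence estimator [11] needs a problem-specific parametrisation of the integration region. Warped-area sampling [12] treats visibility in rendering, using auxiliary rays.
- **Smoothing.** The methods of [13, 14] allow nonlinear conditions in recursion-free programs, but are biased at every fixed accuracy. Removing such a bias by randomised truncation [15] needs an unbounded number of evaluations and control of the convergence rate.

### What is new

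To my knowledge, no earlier estimator is proved unbiased for all recursion-free programs with analytic primitives while using a bounded number of runs. Theorem 1 achieves this with one run and constant overhead. It is an analogue for expectations of the cheap gradient principle of Baur and Strassen [16]. The branch conditions may be singular, tangent to one another, repeated, or more numerous than the random draws. Theorem 2 treats unbounded recursion, and Theorem 3 bounds the moments.

The use of the divergence theorem follows [9–12], and weights that vanish at discontinuities appear in [17]. The new ingredient is a vector field that works for every program. It solves a small least-squares problem reminiscent of Dikin's affine scaling [18]. Our proof of its integrability adapts the talweg argument of Kurdyka [19] and of Daniilidis and Drusvyatskiy [20].

## 2. Setting and results

### 2.1 Programs

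We use SPCF [1]: call-by-value PCF over the reals, with higher-order functions, recursion, tests `if x ≤ 0`, `sample` and `score`. A *program* is a term of real type whose free variables $\theta$ range over a bounded open box $\Theta\subset\mathbb R^d$.

The source of randomness is a sequence $z_1,z_2,\dots$ of independent standard Gaussians. The $j$-th draw returns the uniform variable $\Phi(z_j)$, where $\Phi$ is the Gaussian distribution function. The *output* $f(\theta,z)$ is the return value times the product of the scores. A sign check on scores can be written as an ordinary test.

We assume that, for every $\theta$, the program terminates almost surely and $\mathbb E|f|<\infty$. Put $F=\mathbb Ef$. Examples are expected losses, marginal likelihoods and evidence lower bounds.

The theorems hold in each of two settings.

**(A)** The primitives are arbitrary real-analytic functions on Euclidean spaces. This is the main example in [1].

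**(B)** A draw may also return $z_j$ itself. The primitives are analytic on their domains and definable in a fixed o-minimal structure. Examples are arithmetic, division, $\sqrt{\cdot}$, $\exp$, $\log$, $\Phi$ and $\Phi^{-1}$. A partial primitive has domain $\{P>0\}$ or $\{P\ne0\}$ for a polynomial $P$. A call first tests $P$, and failure ends the run with output $0$. On each control path we assume, locally uniformly in $\theta$, that
$$|f|\le A_0e^{a_0|z|^2}\quad\text{for some }a_0<\tfrac12. \tag{1}$$

In setting (A), condition (1) is automatic, because on each path $f$ is the restriction of a continuous function of $(\theta,\Phi(z))\in\overline\Theta\times[0,1]^n$. Operations such as ReLU, sorting and discrete sampling are programmed with tests.

We work in an o-minimal structure that also defines $\exp$, $\arctan$ and $\Phi$. One exists because Pfaffian closures are o-minimal [21]. In setting (A) we use the Pfaffian closure of $\mathbb R_{\rm an}$. Every quantity computed along a fixed finite control path is then definable.

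### 2.2 Cells

Execute the program symbolically, as in [1, §5], while maintaining a connected open set $U$ of inputs. Initially $U=\Theta$. A draw replaces $U$ by $U\times\mathbb R$.

At a test, the tested value $g$ is analytic on $U$. If $g\equiv0$ on $U$, continue with the forced outcome. Otherwise call $g$ a *guard*, and continue separately on each of the finitely many components of $U\setminus\{g=0\}$.

This produces a finitely branching tree, whose leaves we call *cells*. A cell $C$ with $n$ draws and $m$ guards comes with definable open sets
$$\Theta\times\mathbb R^n=U_0\supset U_1\supset\dots\supset U_m=C. \tag{2}$$
The guard $g_i$ is analytic and not identically zero on $U_{i-1}$. The set $U_i$ is a component of $U_{i-1}\setminus\{g_i=0\}$, and $f$ is analytic on $C$. Since $U_i$ is relatively closed in $U_{i-1}\setminus\{g_i=0\}$, we have:

$(*)$ Every boundary point of $C$ in $U_0$ lies in $U_{i-1}\cap\{g_i=0\}$ for some $i$.

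Call $\theta$ *singular* if, with positive probability, the run at $\theta$ meets a guard whose value is zero. For example, `if θ ≤ 0` makes $0$ singular. The set $\Sigma$ of singular parameters is null, by Fubini's theorem. For $\theta\notin\Sigma$, almost every run lies in exactly one cell, and its guards are simply its nonzero tested values.

### 2.3 The estimator

Fix an integer $r\ge1$ and a number $\lambda\ge1$. The default is $\lambda=1$. We also allow a *schedule* $\lambda=\lambda(T)$, where $T$ is the number of steps of the run.

Run the program once. Record its draws $z\in\mathbb R^n$, its output $f$, and its nonzero tested values $g_1,\dots,g_m$. Draw an independent standard Gaussian $n\times r$ matrix $\Xi$, with columns $\xi_j$. Write $D_j=\xi_j\cdot\nabla_z$ and $D=(D_1,\dots,D_r)^{\mathsf T}$. All derivatives are those of the executed straight-line code. Put
$$h_i=\frac\pi2+\arctan\log|g_i|\in(0,\pi),\qquad H=\lambda^2I_r+\sum_i Dh_i\,(Dh_i)^{\mathsf T}.$$

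Let $\partial$ denote differentiation in one coordinate of $\theta$. The corresponding component of the estimator $G$ is defined by
$$c=\operatorname*{argmin}_{b\in\mathbb R^r}\Big(\lambda^2|b|^2+\sum_i(\partial h_i+b\cdot Dh_i)^2\Big)=-H^{-1}\sum_i Dh_i\,\partial h_i, \tag{3}$$
$$\boxed{\,G=\partial f+\sum_{j=1}^r\big(D_j-\langle\xi_j,z\rangle\big)(f c_j).\,} \tag{4}$$

The first term is ordinary AD. The correction relies on two properties of $h_i$. Its infinite slope at $g_i=0$ makes the field $\partial+c\cdot D$ follow the moving branch boundaries. Its boundedness makes the correction integrable.

### 2.4 Results

Say that $G$ is *exact* on an open set $O$ if:

- $\mathbb E|G|$ is locally integrable on $O$; and
- along almost every axis-parallel segment in $O$, the function $F$ is absolutely continuous and $\partial F=\mathbb EG$ almost everywhere.

In particular, for almost every $\theta\in O$, all partial derivatives of $F$ exist and $G$ is an integrable, unbiased estimator of them.

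We charge unit cost for real arithmetic, $\log$ and a Gaussian draw. We also charge unit cost for evaluating a primitive, of bounded arity, with its first two derivatives.

**Theorem 1.** *On a run of $T$ steps, all $d$ components of $G$ can be computed in $O(r^3T+d)$ operations. Suppose the program has bounded running time, as every recursion-free program does. Then $\overline\Sigma$ is null, and $G$ is exact on $\Theta\setminus\overline\Sigma$ for every $r\ge1$ and $\lambda\ge1$.*

Unbounded recursion needs a further hypothesis. Consider

`let rec w x = if sample ≤ 1/2 then x else w(4x³ − 3x) in w θ`

on $\Theta=(-1,1)$. Its output is bounded, its running time has geometric tails, and $\Sigma=\emptyset$. But
$$F(\cos t)=\sum_{j\ge0}2^{-j-1}\cos(3^jt),$$
which is nowhere differentiable [22]. So the analogue of the theorem of [1] is false for expectations.

To state a semantic hypothesis, fix the draws and move $\theta$ along an axis-parallel segment $J$. Let $I$ range over the maximal subintervals on which the run stays in one cell, and put
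$$V_J=\sum_I\Big(\sup_I|f|+\int_I|\partial f|\Big).$$
The program has *finite expected variation* on $O$ if, for every compact box in $O$ and every direction, $\mathbb EV_J$ is integrable over the segments $J$ that cross the box in that direction. For bounded $f$ and $\partial f$, it suffices that the expected number of such intervals is locally bounded.

**Theorem 2.** *Consider any program, and let $O\subset\Theta\setminus\Sigma$ be open.*

*(a) For any $r$ and any schedule, if $\mathbb E|G|$ is locally integrable on $O$, then $G$ is exact on $O$.*

*(b) If the program has finite expected variation on $O$, there is a schedule $\lambda_0$ such that $G$, with $r=1$, is exact on $O$ for every schedule $\lambda\ge\lambda_0$.*

For the moment bound we define a condition number of a run. Let $g=(g_1,\dots,g_m)$, and let $A$ be its $m\times n$ Jacobian in $z$. For $b\in\mathbb R^m$ put
$$\|b\|_*=\min\{(|v|^2+|e|^2)^{1/2}: b=Av+\operatorname{diag}(g)e\}.$$
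Define three quantities:

- $\kappa$ is $1$ plus the largest of $\|\partial g\|_*$, $\|\partial\,\partial_xg\|_*$ and $\|\partial_x\partial_{x'}g\|_*$, over all coordinates of $\theta$ and all unit directions $x,x'$ in $z$-space.
- $\sigma_{k+1}$ is the $(k+1)$-th largest singular value of $\operatorname{diag}(g)^{-1}A$, or $0$ if there is none.
- $\ell=1+\max_i(1+\log|g_i|)^2$, with $\ell=1$ if $m=0$.

With $\nabla f$ denoting the gradient in $(\theta,z)$, put
$$K_k=(1+n)^3(1+|z|)\,(|f|+|\nabla f|)\,\ell\,\kappa^2(1+\sigma_{k+1})^2 .$$

**Theorem 3.** *Let $\lambda=1$, $p>1$, $k\ge1$ and $r\ge k+2p$. For $\theta\notin\Sigma$, every component of $G$ satisfies*
$$\mathbb E|G|^p\le C(p,r)\,\mathbb EK_k^p,$$
*with a constant independent of the program. If $\mathbb EK_k^p$ is locally bounded on an open set $O\subset\Theta\setminus\Sigma$, then $F\in C^1(O)$ and $\nabla F=\mathbb EG$ at every point of $O$.*

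Section 7 verifies this hypothesis for several classes of programs. In all of them, $r=8$ gives finite variance.

## 3. Cost

Put $\mu_i=H^{-1}Dh_i$ and $\nu_i=\sum_j(D_j-\langle\xi_j,z\rangle)(f\mu_{ij})$. Substituting $c=-\sum_i\mu_i\,\partial h_i$ into (4) gives
$$G=\partial f-\sum_i\nu_i\,\partial h_i-\sum_{i,j}f\mu_{ij}\,\partial D_jh_i .$$
The coefficients $\nu_i$ and $f\mu_{ij}$ are the same for all coordinates of $\theta$.

Second-order forward differentiation of the recorded run in the $r$ directions costs $O(r^2T)$. The identity
$$D_j\mu_i=H^{-1}\big(D_jDh_i-(D_jH)\mu_i\big)$$
then gives all the coefficients in $O(r^3T)$ operations.

Now freeze the coefficients. The vector $G$ is the $\theta$-gradient of the single scalar
$$f-\sum_i\nu_ih_i-\sum_{i,j}(f\mu_{ij})D_jh_i.$$
One reverse sweep computes it in $O(rT+d)$ operations. This proves the cost claim in Theorem 1.

## 4. Exactness on one cell

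We use standard facts about o-minimal structures [23]: closure under first-order definitions, definable choice, $C^1$ cell decomposition and dimension theory. A definable null set has positive codimension, and so does its closure.

In a definable family of functions of one variable, the number of $C^1$ monotone pieces is uniformly bounded. Hence every member $\varphi$ of the family satisfies
$$\int|\varphi'|\le B\sup|\varphi|, \tag{5}$$
where the integral is over the domain of $\varphi$, and $B$ depends only on the family.

**Proposition 4.** *Let $C$ be a cell and $F_C=\mathbb E[f\mathbf 1_C]$. Let $J$ be a compact axis-parallel segment, and let $G$ be the component in its direction.*

*(i) The integral $\int_J\mathbb E[|G|\mathbf 1_C]$ is bounded uniformly over all $J$ in a compact subset of $\Theta$.*

*(ii) If $J=[\theta_0,\theta_1]$ misses $\Sigma$, then $F_C(\theta_1)-F_C(\theta_0)=\int_J\mathbb E[G\mathbf 1_C]$.*

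**Proof.** The running time, and hence $\lambda$, is constant on $C$. Write $\theta$ for the coordinate along $J$. Let $\gamma$ be the standard Gaussian density on $\mathbb R^n$, and put $w=f\gamma$.

For $y\in\mathbb R^n$ and a matrix $\Xi$, consider the *slice* $z=y+\Xi u$, $u\in\mathbb R^r$. A tilde denotes pullback to the variables $(\theta,u)$, so $D_j$ becomes $\partial/\partial u_j$. Put $Q=[0,1]^r$ and $\tilde C_\theta=\{u\in Q:(\theta,u)\in\tilde C\}$. Define
$$X=\partial+\tilde c\cdot\nabla_u,\qquad \mathcal L\varphi=\partial\varphi+\operatorname{div}_u(\varphi\tilde c).$$
Since $D_j\gamma=-\langle\xi_j,z\rangle\gamma$, we have
$$\mathcal L\tilde w=\widetilde{\gamma G},\qquad \mathcal L(\varphi\chi)=\chi\,\mathcal L\varphi+\varphi\,X\chi. \tag{6}$$

Let $W(y,\Xi)$ be the supremum of $|\tilde w|$ on $\tilde C\cap(J\times Q)$. Empty suprema are zero. By (1), for some $\delta>0$,
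$$W\le A_0\exp\big(-\delta(|y|-\sqrt r\|\Xi\|)_+^2\big),\qquad\text{so}\qquad \mathbb E_\Xi\int W\,dy<\infty. \tag{7}$$

*Step 1: the maximal speed is integrable.* On $\tilde C$ define $\mathcal E\ge0$ by
$$\mathcal E^2=\min_{b\in\mathbb R^r}\Big(|b|^2+\sum_i(\partial\tilde h_i+b\cdot\nabla_u\tilde h_i)^2\Big),$$
and put $M(\theta)=\sup_{u\in\tilde C_\theta}\mathcal E(\theta,u)$. Use the minimiser as a competitor in (3). Since $\lambda\ge1$, this gives
$$|\tilde c|\le M(\theta),\qquad |X\tilde h_i|\le\lambda M(\theta)\qquad(u\in\tilde C_\theta). \tag{8}$$

We claim that
$$\int_JM\,d\theta\le B_1, \tag{9}$$
with $B_1$ independent of $y$, $\Xi$ and $J$.

Fix $R>0$. Wherever $\tilde C_\theta$ is nonempty, definable choice provides $u(\theta)\in\tilde C_\theta$ with
$$\mathcal E(\theta,u(\theta))\ge\tfrac12\min(M(\theta),R).$$
The choice is definable jointly in $y,\Xi,R$ and all the parameters. At points where $u$ is differentiable, the competitor $b=u'(\theta)$ gives
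$$\tfrac12\min(M(\theta),R)\le\sum_j|u_j'(\theta)|+\sum_i\Big|\frac{d}{d\theta}\tilde h_i(\theta,u(\theta))\Big|.$$
The $r+m$ functions being differentiated belong to fixed definable families and are bounded by $\pi$. Integrate, apply (5), and let $R\to\infty$. This proves (9).

Since $M$ is definable, it is therefore finite and continuous outside a finite set.

*Step 2: integrability.* Apply (5) to $\tilde w$ along lines in the $\theta$-direction, and to $\tilde w\tilde c_j$ along lines in the $u_j$-direction. Using (8), we get
$$\int_J\int_{\tilde C_\theta}|\partial\tilde w|\le B_2W,\qquad \int_{\tilde C_\theta}\Big(|\tilde w\tilde c|+\sum_j|\partial_{u_j}(\tilde w\tilde c_j)|\Big)du\le B_2WM(\theta). \tag{10}$$
The constant $B_2$ is independent of $y,\Xi,J$ and $\lambda$.

For each fixed $u$, integration in $y$ is integration in $z$. Hence (6), (7), (9) and (10) give
$$\int_J\mathbb E[|G|\mathbf 1_C]=\mathbb E_\Xi\int dy\int_J\int_{\tilde C_\theta}|\mathcal L\tilde w|\le B_2(1+B_1)\,\mathbb E_\Xi\int W\,dy<\infty.$$
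This proves (i). From now on assume $J\cap\Sigma=\emptyset$.

*Step 3: almost every slice is good.* Call $(y,\Xi)$ *good* if there is no $\theta\in J$ and no $i$ for which $\tilde g_i(\theta,\cdot)$ vanishes on a nonempty open subset of its domain.

For $\theta\in J$, the set
$$Z_i(\theta)=\{z:(\theta,z)\in U_{i-1},\ g_i(\theta,z)=0\}$$
is definable and null. It has dimension at most $n-1$. So
$$P_i=\bigcup_{\theta\in J}Z_i(\theta)\times Z_i(\theta)$$
has dimension at most $2n-1$ and is null.

If a slice is not good, then $(y+\Xi u,y+\Xi u')\in P_i$ for some $i$ and some distinct rational points $u,u'$. For fixed $u\ne u'$, this linear map of $(y,\Xi)$ is onto $\mathbb R^{2n}$. The slices that are not good therefore form a null set.

*Step 4: there is no flux through the boundary.* Fix a good slice and a smooth probability density $\eta$ supported in the interior of $Q$. Put $\tilde F(\theta)=\int_{\tilde C_\theta}\eta\tilde w\,du$. We show that
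$$\tilde F(\theta_1)-\tilde F(\theta_0)=\int_J\int_{\tilde C_\theta}\mathcal L(\eta\tilde w). \tag{11}$$

Fix $\theta\in J$. By $(*)$ and goodness, for almost every $u$ the point $(\theta,y+\Xi u)$ is not on the boundary of $C$. Bounded convergence shows that $\tilde F$ is continuous.

Let $J'\subset J$ be an open interval on which $M$ is finite and continuous, and let $\psi\in C_c^\infty(J')$. Choose a smooth $\chi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For small $\varepsilon_1,\dots,\varepsilon_m>0$, put
$$\chi_i=\chi(\tilde h_i/\varepsilon_i),\qquad \varphi_i=\psi\,\eta\,\tilde w\,\chi_1\cdots\chi_i\quad\text{on }\tilde C.$$

Define $Y_0=\operatorname{supp}(\psi\eta)$ and $Y_i=Y_{i-1}\cap\tilde U_i\cap\{\tilde h_i\ge\varepsilon_i\}$. The last condition is a positive lower bound on $|\tilde g_i|$, and $U_i$ is relatively closed in $U_{i-1}\setminus\{g_i=0\}$. By induction, $Y_i$ is a compact subset of $\tilde U_i$. The function $\varphi_i$ vanishes outside $Y_i$. In particular $\varphi_m$ has compact support in $\tilde C$, so
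$$\int_{\tilde C}\mathcal L\varphi_m=0.$$

We remove the cutoffs in reverse order of execution. Suppose $\int\mathcal L\varphi_i=0$ for all choices of the $\varepsilon$'s. By (6),
$$0=\int\chi_i\,\mathcal L\varphi_{i-1}+\int\varphi_{i-1}\,X\chi_i .$$
Fix $\varepsilon_1,\dots,\varepsilon_{i-1}$ and let $\varepsilon_i\to0$. The function $\mathcal L\varphi_{i-1}$ is integrable by (8) and (10), so the first term tends to $\int\mathcal L\varphi_{i-1}$.

Since $M$ is bounded on $\operatorname{supp}\psi$, the second integrand is $O(1/\varepsilon_i)$ by (8). It is supported in
$$Y_{i-1}\cap\{|\tilde g_i|\le e^{-\cot 2\varepsilon_i}\}.$$
The function $\tilde g_i$ is analytic near the compact set $Y_{i-1}$ and is nowhere locally zero. By Weierstrass preparation, it is locally a unit times a monic polynomial in a suitable linear coordinate. Hence
$$\operatorname{vol}\big(Y_{i-1}\cap\{|\tilde g_i|\le t\}\big)=O(t^a)\quad\text{for some }a>0.$$
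The second term is thus $O(\varepsilon_i^{-1}e^{-a\cot2\varepsilon_i})$, which tends to $0$.

By downward induction, $\int\mathcal L\varphi_0=0$. This says that $\int_{\tilde C_\theta}\mathcal L(\eta\tilde w)\,du$ is the weak derivative of $\tilde F$ on $J'$. That derivative is integrable on $J$, by Step 2. Finitely many intervals $J'$ cover $J$ up to a finite set, and $\tilde F$ is continuous. This proves (11).

*Step 5: averaging.* For almost every $\Xi$, integrate (11) over $y$. The left side becomes $F_C(\theta_1)-F_C(\theta_0)$. On the right,
$$\mathcal L(\eta\tilde w)=\eta\,\widetilde{\gamma G}+\tilde w\tilde c\cdot\nabla\eta.$$
The last term integrates to zero, because $\int\nabla\eta=0$ and the $y$-integral of $\tilde w\tilde c\,\mathbf 1_{\tilde C}$ does not depend on $u$. Averaging over $\Xi$ gives (ii). Step 2 justifies each use of Fubini's theorem. ∎

## 5. Proofs of Theorems 1 and 2

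**Theorem 2(a).** On $O$ we have $F=\sum_CF_C$. For almost every segment $J$,
$$\sum_C\int_J\mathbb E[|G|\mathbf 1_C]=\int_J\mathbb E|G|<\infty.$$
We may therefore sum Proposition 4(ii) over all cells, on every subsegment of $J$. ∎

**Theorem 1.** With bounded running time, the tree is finite. So $\Sigma$ is definable and null, and $\overline\Sigma$ is null. There are finitely many cells, so $\mathbb E|G|$ is locally integrable by Proposition 4(i). Apply Theorem 2(a). ∎

**Theorem 2(b).** Let $r=1$. Write $G_\lambda$ and $c_\lambda$ to show the dependence on $\lambda$. Let $V_{J,C}$ be the part of $V_J$ contributed by the cell $C$. We first prove that, for each compact box $K\subset O$,
$$\limsup_{\lambda\to\infty}\int_K\mathbb E[|G_\lambda|\mathbf 1_C]\le2\int\mathbb EV_{J,C}\,dJ. \tag{12}$$
Here $dJ$ denotes integration over the remaining coordinates of $K$.

Fix $J$ and a good slice, and write $t$ for $u$. Take a $C^1$ cylindrical decomposition of $J\times[0,1]$ compatible with the sets $\tilde U_i$. Outside finitely many values of $\theta$, each endpoint of a component of $\tilde C_\theta$ lies on one of finitely many graphs $t=\tau(\theta)$. We may assume each graph is constant or strictly monotone.

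At all but finitely many points of these graphs, $\tilde w$ has a limit from each adjacent band contained in $\tilde C$. Indeed, $\tilde w$ is bounded, its cluster sets are intervals, and the frontier of its graph has dimension at most one.

Call an endpoint that is not in $\tilde C_\theta$, together with the side from which it is approached, an *end*. By $(*)$, some $\tilde g_i$ is analytic near the end and vanishes along its graph. The slice is good, so Weierstrass preparation shows that, for all but countably many $\theta$, locally
$$\tilde g_i=(t-\tau(\theta))^q\times(\text{a nonvanishing analytic function}),$$
with $q\ge1$ and $\tau$ analytic. Consequently, as $t\to\tau(\theta)$,
$$|\partial_t\tilde h_i|\to\infty,\qquad -\partial\tilde g_i/\partial_t\tilde g_i\to\tau'(\theta).$$
If $M(\theta)<\infty$, the second bound in (8), with $\lambda=1$, now forces $\tilde c_1\to\tau'(\theta)$.

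Put $S=\sum_i(\partial_t\tilde h_i)^2$, which tends to infinity at the end. Near the end,
$$\tilde w\tilde c_\lambda=\frac{\tilde w\tilde c_1(1+S)}{S}\cdot\frac{S}{\lambda^2+S}.$$
The first factor does not depend on $\lambda$ and tends to $\tilde w(\theta,\tau\pm)\,\tau'(\theta)$. The second takes values in $[0,1]$. By o-minimality, both are monotone on a short interval at the end, and this interval does not depend on $\lambda$.

The variation of the product on that interval is at most the supremum of the modulus of the first factor plus the variation of that factor. Away from the ends, $\tilde c_\lambda\to0$ in $C^1$. Shrinking the intervals gives, for almost every $\theta$,
$$\limsup_{\lambda\to\infty}\int_{\tilde C_\theta}|\partial_t(\tilde w\tilde c_\lambda)|\,dt\le\sum_{\rm ends}|\tilde w(\theta,\tau\pm)|\,|\tau'(\theta)|. \tag{13}$$

Integrate in $\theta$, and substitute $t=\tau(\theta)$ on each strictly monotone graph. Distinct ends become distinct one-sided endpoints of the components $I$ of $\{\theta\in J:(\theta,t)\in\tilde C\}$. The integral of the right side of (13) is therefore at most
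$$2\int_0^1\gamma(y+\Xi t)\sum_I\sup_I|\tilde f|\,dt.$$

By (7), (9) and (10), the integrals on the left of (13) have an integrable majorant independent of $\lambda$. Apply the reverse Fatou lemma in $\theta,y,\Xi$ and $J$, and add the contribution of $\partial f$. This proves (12).

Now enumerate the compact rational boxes $K^{(1)},K^{(2)},\dots$ in $O$. Only finitely many cells have running time $T$. So we can choose $\lambda_0(T)$ such that, for all $\lambda\ge\lambda_0(T)$, all $j\le T$ and each direction,
$$\sum_{C\text{ of time }T}\int_{K^{(j)}}\mathbb E[|G_\lambda|\mathbf 1_C]\le2^{-T}+2\sum_{C\text{ of time }T}\int\mathbb EV_{J,C}\,dJ .$$
Sum over $T\ge j$. The finitely many cells with $T<j$ are covered by Proposition 4(i). Thus $\mathbb E|G|$ is locally integrable, and part (a) applies. ∎

## 6. Proof of Theorem 3

Fix a run lying in a cell, and take $\lambda=1$. Put $\omega(x)=x(1+\log^2|x|)$. Then $dh_i=dg_i/\omega(g_i)$, and $\omega'(x)=(1+\log|x|)^2$. Set
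$$\Omega=\operatorname{diag}(\omega(g_i)),\qquad\alpha=A\Xi,\qquad\beta=\partial g,\qquad\Gamma=\alpha\alpha^{\mathsf T}+\Omega^2.$$

We have $H=I+\alpha^{\mathsf T}\Omega^{-2}\alpha$ and $H^{-1}\alpha^{\mathsf T}\Omega^{-2}=\alpha^{\mathsf T}\Gamma^{-1}$. Hence
$$c=-\alpha^{\mathsf T}\Gamma^{-1}\beta.$$
Thus $G$ uses a Malliavin weight whose covariance matrix is regularised by $\Omega^2$. Proposition 4 says that this regularisation causes no bias.

Define a Hilbert norm on $\mathbb R^m$ by
$$R(b)^2=b^{\mathsf T}\Gamma^{-1}b=\min_{x\in\mathbb R^r}\big(|x|^2+|\Omega^{-1}(b-\alpha x)|^2\big).$$
The minimiser is $\alpha^{\mathsf T}\Gamma^{-1}b$, so $|\alpha^{\mathsf T}\Gamma^{-1}b|\le R(b)$.

*Comparison of norms.* Let the rows of $P$ be the top $k'=\min(k,n)$ orthonormal right singular vectors of $\operatorname{diag}(g)^{-1}A$. Let $\zeta$ be the reciprocal of the least singular value of $P\Xi$.

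Given $b=Av+\operatorname{diag}(g)e$, choose $x$ with $P\Xi x=Pv$ and $|x|\le\zeta|v|$. Since $|\omega(g_i)|\ge|g_i|$ and $P(v-\Xi x)=0$,
$$|\Omega^{-1}(b-\alpha x)|\le|e|+\sigma_{k+1}|v-\Xi x|.$$
It follows that
$$R(b)\le(1+\sigma_{k+1})(1+\zeta)(1+\|\Xi\|)\,\|b\|_*.$$
Therefore $R(\beta)$, $R(D_j\beta)$, $R(D_jD_lg)$ and $|c|$ are all at most
$$L=\kappa(1+\sigma_{k+1})(1+\zeta)(1+\|\Xi\|)^3 .$$

*The divergence.* Put $y=\Gamma^{-1}\beta$, $e=\Omega y$ and $a_i=Dh_i$. Then $|e|\le R(\beta)\le L$. Differentiate the equations $c=-\alpha^{\mathsf T}y$ and $\Omega^2y=\beta+\alpha c$, and eliminate $D_jy$. The result is
$$D_jc=-H^{-1}(D_j\alpha)^{\mathsf T}y-\alpha^{\mathsf T}\Gamma^{-1}\big(D_j\beta+(D_j\alpha)c\big)+2\sum_i\omega'(g_i)\,e_i\,a_{ij}\,H^{-1}a_i .$$

We bound the three terms in turn.

- The entries of $(D_j\alpha)^{\mathsf T}y$ are $(D_jD_lg)^{\mathsf T}\Gamma^{-1}\beta$. They have modulus at most $L^2$ by Cauchy–Schwarz, and $\|H^{-1}\|\le1$.
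- The second term has norm at most $L+\sqrt rL^2$.
- The third term contributes $2\sum_i\omega'(g_i)\,e_i\,a_i^{\mathsf T}H^{-1}a_i$ to $\sum_jD_jc_j$. This has modulus at most $2r\ell L$, because $\sum_ia_i^{\mathsf T}H^{-1}a_i=\operatorname{tr}(I-H^{-1})\le r$.

Since $\|\Xi\|\le L$, formula (4) now gives
$$|G|\le C(r)\,(1+|z|)(|f|+|\nabla f|)\,\ell\,L^2. \tag{14}$$

*Averaging over $\Xi$.* Given the run, $P\Xi$ is a standard Gaussian $k'\times r$ matrix. We have $\zeta^2\le\operatorname{tr}\big((P\Xi\Xi^{\mathsf T}P^{\mathsf T})^{-1}\big)$. Each diagonal entry of this inverse is the reciprocal of a $\chi^2_{r-k'+1}$ variable. Since $r-k'+1\ge2p+1$, the moment of $\zeta$ of order $2p+\frac12$ is bounded in terms of $p$ and $r$.

Also $\mathbb E\|\Xi\|^q\le C(q,r)\,n^{q/2}$ for every $q>0$. Hölder's inequality and (14) give the stated moment bound.

*Exactness at every point.* Suppose $\mathbb EK_k^p$ is locally bounded on $O$. Then $f$ and $G$ are locally uniformly integrable, and $G$ is exact by Theorem 2(a).

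For each $\theta_0\in O$, almost every run lies in an open cell. So $f$ and $G$ are almost surely continuous at $\theta_0$. By Vitali's theorem, $F$ and $\mathbb EG$ are continuous. The identity $F(\theta_1)-F(\theta_0)=\int_J\mathbb EG$ then extends from almost every segment to every segment. Hence $F$ has continuous partial derivatives $\mathbb EG$. ∎

## 7. Programs with finite variance

Throughout this section, $\lambda=1$, $p>1$, $r\ge4p$ and $k=\lfloor2p\rfloor$. Thus $2p<k+1$ and $r\ge k+2p$.

### 7.1 Clean guards

Consider a program with bounded running time, of one of two kinds.

- **Uniform case.** The program is in setting (A). We view its cells in the coordinates $s=\Phi(z)\in[0,1]^n$. At a point of the closed cube, "gradient" means the gradient in those coordinates with $0<s_j<1$.
- **Gaussian case.** The guards are polynomials in $(\theta,z)$, and $|f|+|\nabla f|\le Ce^{C|z|}$ locally uniformly in $\theta$. Here "gradient" means $\nabla_z$.

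Call the guards *clean* over $O$ if the following holds at every point over $O$ in the closure of a cell: every linear relation among the gradients of the guards vanishing there holds identically among those guards.

Transversal guards are clean, with any number of repetitions. So is any family of fixed affine tests of $\mu+\operatorname{diag}(\sigma)z$, with parameters $\mu$ and $\sigma>0$. This is the mean-field Gaussian case of the affine class in [5].

**Corollary 5.** *If the guards are clean over an open set $O\subset\Theta\setminus\Sigma$, then $F\in C^1(O)$, $\nabla F=\mathbb EG$ on $O$, and $\mathbb E|G|^p$ is locally bounded on $O$.*

**Proof.** Fix a cell $C$ and a compact box $K\subset O$. Let $Z$ be the part of the closure of $C$ lying over $K$.

We first show that $\kappa$ is bounded near each point of $Z$. Let $S$ index the guards vanishing at that point, and let $S_0\subset S$ index a basis of their span as functions. By cleanness, the gradients of $g_{S_0}$ are independent there, and hence nearby.

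For each vector $b$ in the definition of $\kappa$, we can therefore solve $(Av)_{S_0}=b_{S_0}$ with $v$ locally bounded. Both $Av$ and $b$ are derivatives of $g$, so they satisfy its linear identities. Hence $(Av)_S=b_S$. The other guards are bounded away from zero, so $b-Av=\operatorname{diag}(g)e$ with $e$ locally bounded.

In the uniform case $Z$ is compact, so $\kappa$ is bounded. In the Gaussian case $\kappa$ is semialgebraic, so it grows at most polynomially in $|z|$.

Next, let $S$ index any linearly independent set of guards. We claim that, uniformly for $\theta\in K$,
$$\mathbb P\big(\text{the run lies in }C,\ |g_S|\le\varepsilon\big)=O(\varepsilon^{|S|}). \tag{15}$$
By cleanness, $g_S(\theta,\cdot)$ is a submersion at its zeros in $Z$. In the uniform case, (15) follows by compactness.

In the Gaussian case, the polynomial $|g_S|^2+\det(A_SA_S^{\mathsf T})$ is positive on the closed semialgebraic set $Z$. So for some $N$ it is at least $R^{-N}$ on $Z\cap\{|z|\le R\}$, for all $R\ge2$. By Crofton's formula, the regular parts of the fibres of $g_S$ have area $O(R^n)$ in this ball. If $\varepsilon^2\le R^{-N}/2$, the coarea formula bounds the relevant volume by $O(R^{n+N/2}\varepsilon^{|S|})$. For larger $\varepsilon$, the volume of the whole ball is at most $\varepsilon^{|S|}$ times a polynomial in $R$. Summing over Gaussian shells proves (15).

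Taking $|S|=1$ in (15) shows that $\ell$ has all moments on $C$.

Finally, let $\rho$ be the minimum of $\max_{i\in S}|g_i|$ over linearly independent sets $S$ of size $k+1$. Put $\rho=\infty$ if there is no such set. The guards with $|g_i|<\rho$ span a space of dimension at most $k$, and so do their gradients. Hence $\sigma_{k+1}\le\|A\|/\rho$. By (15), $1/\rho$ has moments of every order below $k+1$.

The quantity $\|A\|$ and the remaining factors of $K_k$ have all moments. Since $2p<k+1$, Hölder's inequality bounds $\mathbb EK_k^p$ on $K$. Apply Theorem 3. ∎

**Corollary 6 (generic finite variance).** *Take any recursion-free program in setting (A), and let the $i$-th test executed compare its argument with a constant $t_i$ in place of $0$. For almost every $t$, the conclusions of Corollary 5 hold on an open set of parameters of full measure.*

**Proof.** There are finitely many syntactic control paths. The functions tested along each of them do not depend on $t$.

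Fix $\theta$. Apply Sard's theorem to each subfamily of these functions on each face of the cube. For almost every $t$, the vanishing guards have independent gradients at every point.

By Fubini's theorem, for almost every $t$ this independence fails only on a null set of parameters. That set is definable, so its closure is null. Remove this closure and $\overline\Sigma$. ∎

### 7.2 The pedestrian

The running example of [1] is a random walk. It starts at $x_0=\theta\in(0,3)$ and moves by $x_j=x_{j-1}\pm s_j$, with uniform steps $s_j$ and fair coin tosses. It stops at the first $N$ with $x_N\le0$. The run is scored by a Gaussian density evaluated at $s_1+\dots+s_N$.

With return value $1$, the function $F$ is proportional to the posterior density of the starting point. The expected running time is infinite, and ordinary AD returns $0$ on every run.

**Corollary 7.** *On $(0,3)\setminus\{1,2\}$, the function $F$ is $C^1$, $F'=\mathbb EG$, and $\mathbb E|G|^p$ is locally bounded.*

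**Proof.** The guards are the positions $x_0,\dots,x_N$ and the coin tests, and $\Sigma=\emptyset$. Put $\delta=\operatorname{dist}(\theta,\mathbb Z)$.

Every guard is affine in $\theta$ and the uniform draws, and $\Phi''(z)=-z\Phi'(z)$. Hence $\partial\,\partial_xg=0$, and $\partial_x\partial_{x'}g=Av$ for some $v$ with $|v|\le|z|$.

The vector $\partial g$ is $1$ on the positions and $0$ on the coins. If all $|x_i|\ge\delta/2$, take $v=0$ in the definition of $\|\partial g\|_*$.

Otherwise let $i$ be the first index with $|x_i|<\delta/2$. Then $x_i-\theta$ is at distance at least $\delta/2$ from $\mathbb Z$. So some step $s_j$ with $j\le i$ is at distance at least $\delta/(2N)$ from $\{0,1\}$. At the corresponding draw, $1/\Phi'=O(N/\delta)$. Take $v$ supported on that draw, with entry $\pm1/\Phi'$ according to the direction of the step. Then $\partial g-Av$ is $1$ on $x_0,\dots,x_{j-1}$ and $0$ elsewhere. These positions all have modulus at least $\delta/2$.

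In both cases $\kappa=O(N/\delta+|z|)$.

Now work on the event $\{N=\nu\}$. We have $\sigma_{k+1}\le3\nu/\rho$, where $\rho$ is the $(k+1)$-th smallest $|g_i|$, or $\infty$ if there is none. In the unstopped walk, each guard after $x_0$ has conditional density at most $1$ given the earlier guards. So for $\varepsilon<\delta$,
$$\mathbb P(N=\nu,\ \rho\le\varepsilon)\le(4\nu\varepsilon)^{k+1},\qquad \mathbb P(N=\nu,\ \min_i|g_i|\le\varepsilon)\le4\nu\varepsilon .$$
Also $|g_i|\le3+\nu$. Thus, on this event, the moments of $\sigma_{k+1}$ of order below $k+1$ grow at most polynomially in $\nu$. So do all moments of $\ell$, $\kappa$ and $|z|$.

Finally,
$$|f|+|\nabla f|=O\big(\sqrt\nu\,e^{-(s_1+\dots+s_\nu)}\big),$$
and every finite $L^q$ norm of the right side decays exponentially in $\nu$. By Hölder's inequality, $\sum_\nu\mathbb E[K_k^p\mathbf 1_{N=\nu}]$ converges locally uniformly in $\theta$. Apply Theorem 3. ∎

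## 8. Limitations

The results are stated in exact real arithmetic. Theorem 1 needs no non-degeneracy, but it guarantees only a first moment. Finite variance is proved under the hypothesis of Theorem 3, and is not claimed for arbitrary degenerate guards. The schedule in Theorem 2(b) depends on the program, and the proof neither computes it nor bounds the resulting variance.
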